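\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of Volkmann's conjectures on graphs with a unique $k$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m(n,k)$ denote the largest number of edges in an $n$-vertex graph with exactly one $k$-factor. After work of Hetyei, Hendry and Johann, Volkmann [\emph{Combinatorica} \textbf{24} (2004), 531--540] conjectured a formula for $m(n,k)$, and also that an extremal graph with $2\le k\le n-2$ has exactly $k$ vertices of degree $k$. In 2026, Yang [arXiv:2611.00950] proved both conjectures. We give a short, self-contained proof of both of Yang's theorems. The vertices of an extremal graph can be ordered so that the neighbors of each vertex in the factor come before its other neighbors. One double count over the beginning of this ordering then gives the exact upper bound for all $n$ and $k$ at once.
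\end{abstract}

\section{Introduction}
Graphs are finite and simple unless they are called multigraphs. The order of a graph is its number of vertices, and the size is its number of edges. We write $d_G(v)$ for the degree of $v$ in $G$, and call $v$ \emph{universal} if it has no non-neighbor other than itself. A \emph{$k$-factor} is a $k$-regular spanning subgraph. When $n>k\ge1$ and $nk$ is even, $m(n,k)$ denotes the largest size of a graph of order $n$ that has exactly one $k$-factor.

A \emph{red-blue graph} is a graph in which each edge is either red or blue. The sets of red and blue neighbors of $v$ are $N_r(v)$ and $N_b(v)$. A path or cycle is \emph{alternating} if consecutive edges always differ in color. We regard a graph with a unique $k$-factor as a red-blue graph whose red edges are those of the factor. It has no alternating cycle, because exchanging the colors on such a cycle would produce a second $k$-factor.

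The value of $m(n,1)$ is due to Hetyei (see \cite{Lovasz}) and that of $m(n,2)$ to Hendry \cite{Hendry}. In 2000, Johann \cite{Johann} settled the cases $n<2k$ and $2k\mid n$. In 2004, Volkmann \cite{Volkmann} settled the cases $2k<n\le3k$ and $k=3$. For $n=2kq+r$ with $0\le r<2k$, put
\[
 h(n,k)=\frac{n^2+(k-1)n-\vartheta_k(r)}4,\qquad
 \vartheta_k(r)=\begin{cases}
 r(k+1-r),&0\le r\le k,\\
 (r-k-1)(2k-r),&k<r<2k.
 \end{cases}
\]
Volkmann constructed graphs of size $h(n,k)$ with a unique $k$-factor and conjectured that no larger ones exist. This was proved in 2026 by Yang.

\begin{theorem}[Yang, \cite{Yang}]\label{thm:size}
If $n>k\ge1$ and $nk$ is even, then $m(n,k)=h(n,k)$.
\end{theorem}

Yang also proved a second conjecture from \cite{Volkmann}, on the number of vertices of degree $k$ in an extremal graph, in the following stronger form.

\begin{theorem}[Yang, \cite{Yang}]\label{thm:structure}
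Suppose that $2\le k\le n-2$ and that $G$ has order $n$, size $m(n,k)$ and a unique $k$-factor. Then $G$ has a universal vertex $x$ such that $N_r(x)$ is the set of all vertices of degree $k$. In particular, there are exactly $k$ such vertices.
\end{theorem}

We give a shorter proof of these theorems. The proof in \cite{Yang} obtains a deletion ordering of an extremal graph from a theorem of Jackson and Whitty \cite{JacksonWhitty} on unique $f$-factors, through a case analysis of bridges. It then establishes an inequality for weighted degree sequences and optimizes over the ordering, treating several ranges of the parameters separately.

We keep Yang's plan of rewiring an extremal graph to find a vertex that meets only one color, and deleting such vertices one at a time. Two things change. First, we forbid only alternating cycles, instead of requiring a unique factor. A single rewiring then suffices (Lemma~\ref{lem:order}). Second, we record the deletions in a different order, in which red neighbors precede blue neighbors at every vertex. This replaces the degree-sequence inequality and the whole optimization by one double count (Lemma~\ref{lem:count}). Grouping vertices $k$ at a time, as we do there, also occurs in \cite[Lemma~3.1]{Yang}.

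\medskip
\noindent\textit{Remark.} The argument proves slightly more than the upper bound in Theorem~\ref{thm:size}. The bound holds whenever some $k$-factor has no alternating cycle, even if that factor is not unique.

\section{Two lemmas on alternating cycles}
The first lemma is a classical theorem of Grossman and H\"aggkvist \cite{GH}, extended to any number of colors by Yeo \cite{Yeo}. We prove it so that the paper depends on no outside result. For the induction we color the two ends of each edge separately. This form is contained in the work of Di Guardia, Laurent, Tortora de Falco and Vaux Auclair \cite{DLTV}, and the proof uses the blossom shrinking of Edmonds \cite{Edmonds}. We claim no novelty for it.

Suppose that each end of each edge of a loopless multigraph is red or blue. Two parallel edges count as a cycle. A path or cycle \emph{alternates at} $v$ if it has both a red end and a blue end at $v$. A cycle is alternating if it alternates at all its vertices, and a path if it alternates at all its inner vertices. A red-blue graph is the special case of a simple graph in which the two ends of every edge agree.

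\begin{lemma}[Grossman and H\"aggkvist, \cite{GH}]\label{lem:GH}
If a multigraph colored in this way is nonempty and has no alternating cycle, then it has a vertex at which no cycle alternates.
\end{lemma}

\begin{proof}
Let $H$ be a counterexample of least order, and for each vertex $v$ let $C_v$ be a cycle alternating at $v$. Both colors occur at every vertex, so we can walk in $H$, changing color at each vertex, until a vertex $b$ is repeated. This gives a cycle $Z$ that alternates at every vertex except $b$. By symmetry, assume that both its ends at $b$ are blue.

\begin{claim}\label{cl:ear}
No alternating path starts at $b$ with a red end, finishes at another vertex of $Z$, and has no inner vertex on $Z$.
\end{claim}

Indeed, suppose that such a path finishes at $x$. The two arcs of $Z$ from $b$ to $x$ are alternating, are blue at $b$, and have different colors at $x$. One of them completes the path to an alternating cycle, a contradiction.

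Form $H'$ as follows: delete the edges with both ends on $Z$, recolor blue all remaining ends at $V(Z)\setminus\{b\}$, and merge $V(Z)$ into the vertex $b$. We show that $H'$ is a smaller counterexample.

An alternating cycle of $H'$ would be either an alternating cycle of $H$ or, in $H$, a path excluded by Claim~\ref{cl:ear}. So there is none. Next let $v\notin V(Z)$. If $C_v$ misses $Z$, it survives in $H'$. Otherwise, follow $C_v$ from $v$ in both directions until it first meets $Z$; the two paths form a cycle of $H'$ alternating at $v$. Finally, follow $C_b$ from its red end at $b$ until it first returns to $Z$. By Claim~\ref{cl:ear} this takes at least two edges, and the last end is blue in $H'$. Thus a cycle of $H'$ alternates at $b$ as well.
\end{proof}

Call a red-blue graph \emph{optimal} if it has no alternating cycle and has the largest size among all such graphs with the same vertices and the same red edges. Call an ordering of the vertices \emph{good} if, for every vertex $v$, each vertex of $N_r(v)$ precedes each vertex of $N_b(v)$.

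\begin{lemma}\label{lem:order}
Every optimal red-blue graph has a good ordering.
\end{lemma}

\begin{proof}
Let $G$ be optimal. We use induction on its order, the empty graph being trivial.

\begin{claim}\label{cl:mono}
Some vertex of $G$ meets edges of at most one color.
\end{claim}

Suppose not. By Lemma~\ref{lem:GH}, there is a vertex $z$ at which no cycle alternates. Let $C\ne\emptyset$ be the set of vertices in those components of $G-z$ that contain a blue neighbor of $z$. By the choice of $z$, no red neighbor of $z$ lies in $C$. Take $y\in N_r(z)$ and $y'\in N_b(y)$. Then $y,y'\notin C\cup\{z\}$.

The only edges leaving $C$ are at most $|C|$ blue edges to $z$. Replace them by the $2|C|$ blue edges that join $y$ and $y'$ to all of $C$. As $G$ is optimal, this creates an alternating cycle, which must use a new edge. The cycle crosses between $C$ and its complement an even number of times, and it has at most one blue edge at each of $y$ and $y'$. Hence it crosses exactly twice, at $y$ and at $y'$. Its part outside $C$ is then an alternating path of $G$ from $y$ to $y'$ whose first and last edges are red. The blue edge $yy'$ closes this path to an alternating cycle of $G$. This contradiction proves Claim~\ref{cl:mono}.

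Let $v$ be a vertex given by the claim. No alternating cycle can pass through $v$, however we change the blue edges of $G-v$. Thus $G-v$ is optimal, and by induction it has a good ordering. Put $v$ first if it meets no blue edge, and last otherwise. The resulting ordering of $G$ is good.
\end{proof}

\section{Proof of Theorem~\ref{thm:size}}
Let $n>k\ge1$ with $nk$ even. Write $n=2kp+s$ with $-k<s\le k$, so that $p\ge1$ and $kp\le n$. We first note that
\begin{equation}\label{eq:h}
 h(n,k)=\binom{n-kp}{2}+k^2\binom p2+\min\Bigl\{k^2p,\ \frac{nk}2\Bigr\}.
\end{equation}
Indeed, the minimum is $k^2p+\frac k2\min\{s,0\}$, so four times the right-hand side expands to
\[
 n^2+(k-1)n-s(k+1-s)+2k\min\{s,0\}.
\]
This is $4h(n,k)$, since $r=s$ when $s\ge0$ and $r=2k+s$ when $s<0$. Each of the three terms in \eqref{eq:h} bounds one class of edges.

\begin{lemma}\label{lem:count}
Let $G$ be a red-blue graph of order $n$ with no alternating cycle, in which every vertex has exactly $k$ red neighbors. Then $|E(G)|\le h(n,k)$.
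\end{lemma}

\begin{proof}
We may assume that $G$ is optimal, so it has a good ordering by Lemma~\ref{lem:order}. Let $X$ consist of the first $kp$ vertices, and cut $X$ into consecutive blocks $X_1,\dots,X_p$ of $k$ vertices each.

Suppose that a vertex $v$ has $j\ge1$ blue neighbors in $X_i$. Then all its $k$ red neighbors lie in $X_1\cup\dots\cup X_i$, and at most $k-j$ of them lie in $X_i$. Therefore, for every $v$ and $i$,
\[
 |N_b(v)\cap X_i|\le|N_r(v)\cap(X_1\cup\dots\cup X_{i-1})|.
\]
Summing over $v$ gives $\sum_{u\in X_i}|N_b(u)|\le(i-1)k^2$. So at most $k^2\binom p2$ blue edges meet $X$. At most $\min\{k^2p,nk/2\}$ red edges meet $X$, and at most $\binom{n-kp}2$ edges miss $X$. The lemma follows from \eqref{eq:h}.
\end{proof}

For the lower bound we use the constructions of Hendry and Volkmann, as presented in \cite[Section~3]{Yang}. In Case~2 below, one choice of the graph $L$ replaces their two cases for the parity of $n$.

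\begin{example}[cf.\ \cite{Hendry,Volkmann,Yang}]\label{ex:base}
Let $k<n\le3k$, so that $p=1$. Take a set $A$ of $k$ vertices and a clique $B$ of $n-k$ vertices. We add edges so that every vertex of $A$ has degree $k$. Every $k$-factor must then contain all the edges that meet $A$.

\emph{Case 1: $n\le2k$.} Join $A$ completely to $B$, and place a $(2k-n)$-regular graph on $A$. This is possible because $0\le2k-n<k$ and $k(2k-n)$ is even. The edges meeting $A$ already form a $k$-factor, which is therefore unique. The size is $\binom{n-k}2+nk/2=h(n,k)$.

\emph{Case 2: $n=2k+s$ with $1\le s\le k$.} Let $a$ be the least positive integer with $\binom a2\ge ks/2$. Then $a\le k+1\le|B|$ and $\binom a2-ks/2<a-1$. Form a graph $L$ on $B$ with $ks/2$ edges by taking a complete graph $K_a$ and deleting a star, possibly with no edges; the other vertices of $B$ are isolated in $L$. No other graph on $B$ has the same degree as $L$ at every vertex. Indeed, such a graph lies inside $K_a$, and its complement in $K_a$ has the degrees of the deleted star, so it is that star.

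The numbers $k-d_L(y)$, $y\in B$, lie between $0$ and $k$ and have sum $k(k+s)-ks=k^2$. Let the vertices $y\in B$ in turn take the next $k-d_L(y)$ vertices of $A$, in cyclic order, as neighbors. Each vertex of $A$ is taken $k$ times. A $k$-factor consists of these $k^2$ edges and a graph on $B$ with the degrees of $L$, so there is exactly one. The size is $\binom{n-k}2+k^2=h(n,k)$.
\end{example}

\begin{example}[cf.\ \cite{Volkmann}]\label{ex:step}
Let $G$ have order $n$, size $h(n,k)$ and a unique $k$-factor. Add two disjoint sets $A$ and $B$ of $k$ new vertices each, and join each vertex of $B$ to all other vertices. The vertices of $A$ have degree $k$, so every $k$-factor contains all edges between $A$ and $B$, and hence no other edge meeting $B$. The new graph therefore has a unique $k$-factor. Its order is $n+2k$ and its size is
\[
 h(n,k)+kn+k^2+\binom k2=h(n+2k,k).
\]
\end{example}

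\begin{proof}[Proof of Theorem~\ref{thm:size}]
A graph with a unique $k$-factor has no alternating cycle, so Lemma~\ref{lem:count} gives $m(n,k)\le h(n,k)$. Equality is attained by starting with the graph of order $2k+s$ from Example~\ref{ex:base} and applying Example~\ref{ex:step} a total of $p-1$ times.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}
The vertex $x$ is simply the last vertex of a good ordering. Once it has been found, we finish as in \cite[Section~4]{Yang}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Theorem~\ref{thm:size}, $G$ has size $h(n,k)$, so Lemma~\ref{lem:count} shows that $G$ is optimal. Take a good ordering from Lemma~\ref{lem:order}, and let $x$ be its last vertex. A vertex of $N_r(x)$ has no blue neighbor, since such a neighbor would come after $x$. Thus all $k$ vertices of $N_r(x)$ have degree $k$.

If $x$ had a non-neighbor $y\ne x$, then these vertices would still have degree $k$ in $G+xy$. Every $k$-factor of $G+xy$ would contain the $k$ red edges at $x$, and so would avoid $xy$. Then $G+xy$ would have a unique $k$-factor and more than $m(n,k)$ edges, which is impossible. Hence $x$ is universal, and $d_G(x)=n-1>k$. Every vertex outside $N_r(x)\cup\{x\}$ has a blue edge to $x$ besides its $k$ red edges. So the vertices of degree $k$ are exactly those of $N_r(x)$.
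\end{proof}

\end{document}
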